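\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\newtheorem*{corA}{Corollary A'}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{ex*}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clC}{\widehat{\mathbb C}}
\newcommand{\hU}{\widehat U}
\newcommand{\hz}{\hat\zeta}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Topology of periodic Fatou components]{On the topology of the periodic Fatou components of meromorphic functions}
\author{Claude}
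\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 30D05; Secondary 30D35, 57K20}

\begin{abstract}
We determine which plane domains are homeomorphic to a periodic Fatou component of a transcendental meromorphic map. The space of ends of such a domain is self-similar apart from at most four exceptional ends, and these satisfy a defect relation of Nevanlinna type. Every space allowed by our conditions is realized by a Baker domain. In contrast, an attracting or parabolic basin is homeomorphic to a disc, an annulus or the complement of a Cantor set. The main tool is a version of Ahlfors' islands theorem inside a Fatou component.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:\C\to\clC$ be a transcendental meromorphic map. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ are defined and form a normal family. The rest of the sphere, including $\infty$, is the \emph{Julia set} $J(f)$. It is perfect, and repelling periodic points are dense in it \cite{bkl1}. A periodic component $U$ of the Fatou set, of period $p$, is a rotation domain (a Siegel disc or a Herman ring), an immediate attracting or parabolic basin, or a \emph{Baker domain}. Unless $U$ is a rotation domain, the iterates of $F=f^p$ converge on $U$ to a point $\zeta\in\overline U$. For a Baker domain, $f^{pn+j}\to\infty$ on $U$ for some $j$. See \cite{bergweiler} for these facts.

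This classification describes the dynamics on $U$, but leaves open what $U$ looks like. Baker, Kotus and L\"u \cite{bkl3} showed that an invariant component has connectivity $1$, $2$ or $\infty$, and Bolsch \cite{bolsch} extended this to all periods. Huang, Wu and Zheng \cite{hwz} answered a question of Bolsch by constructing doubly connected periodic components which are not Herman rings. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk} proved that all Fatou components are simply connected if $f$ has no weakly repelling fixed point. Infinitely connected examples can be found in \cite{bfjk2,das,dominguez,konig}.

The connectivity determines a domain up to homeomorphism only when it is finite. The complete invariant is the \emph{space of ends} $E(U)$, that is, the set of components of $\clC\setminus U$ with the quotient topology \cite{richards}. Any non-empty, compact, totally disconnected metrizable space is the space of ends of some plane domain. We call such spaces \emph{end spaces}. Wandering domains can have very general shapes, by the work of Mart\'i-Pete, Rempe and Waterman \cite{mrw}. Here we find exactly which end spaces belong to periodic components.

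Two points of end spaces have the same \emph{germ} if a homeomorphism between open neighbourhoods takes one to the other. The germ of $e$ is written $[e]$. For $k\ge1$, the \emph{multiple} $k[e]$ is the germ obtained by gluing $k$ copies of a neighbourhood of $e$ at the point $e$. A \emph{copy} of a space $A$ in $E$ is a compact open subset of $E$ homeomorphic to $A$.

\begin{defn*}[\bf Common, rare and universal ends]
A point of an end space $E$, or its germ, is \emph{common} if infinitely many points of $E$ have this germ. The other points are \emph{rare}. For a rare point $e$ put
\[
\nu(e)=\inf\{k: k[e]\text{ is common}\}\in\{2,3,\dots,\infty\}.
\]
A point $x$ is \emph{universal} if every common point has a compact open neighbourhood with a copy in every punctured neighbourhood of $x$.
\end{defn*}

Universality is a variant of the notions of maximal end and self-similarity used by Mann and Rafi \cite{mannrafi} for surfaces of infinite type.

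\begin{thmM}
A plane domain with space of ends $E$ is homeomorphic to a periodic Fatou component of a transcendental meromorphic map if and only if:
\begin{itemize}
\item[$(a)$] $E$ has a universal point,
\item[$(b)$] every rare point is universal or its germ is a multiple of a common germ,
\item[$(c)$] $\displaystyle\sum_{e\ \mathrm{rare}}\Big(1-\frac1{\nu(e)}\Big)\le2$.
\end{itemize}
\end{thmM}

By $(c)$ there are at most four rare ends. If $E$ is finite, then every point is rare with $\nu=\infty$, and $(c)$ is Bolsch's theorem. More generally, a countable end space is determined by the ordinal $\alpha$ for which the Cantor--Bendixson derivative $E^{(\alpha)}$ is finite and non-empty, together with the number of points of $E^{(\alpha)}$ \cite{ms}. These points are rare and universal, with $\nu=\infty$, and all other points are common. This gives the following.

\begin{cor*}
A plane domain with countably many complementary components is homeomorphic to a periodic Fatou component of a transcendental meromorphic map if and only if the last non-empty derivative of its space of ends has one or two points.
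\end{cor*}

For uncountable spaces, finite values of $\nu$ do occur.

\begin{ex*}
Form $Q_j$ by gluing the last point of the ordinal space $\omega^j+1$ to a point of a Cantor set. Let $B_1=\{b\}\cup\bigsqcup_{j\ge1}Q_j$ be the one-point compactification, and let $B_k$ consist of $k$ copies of $B_1$ glued at $b$. Counting the gluing points of the copies of $Q_j$, for large $j$, shows that the germs $k[b]$ are distinct. Take the one-point compactification of infinitely many copies of each of $B_1$ and $B_4$, and add $m$ disjoint copies of $B_2$. Then $(a)$ and $(b)$ hold, and the sum in $(c)$ is $1+m/2$. So this space belongs to a periodic Fatou component exactly when $m\le2$.
\end{ex*}

The restrictions come from an islands theorem. The end compactification $\hU=U\cup E(U)$ of a Fatou component is a sphere. The map $f$ induces a branched covering $f_*$ between these spheres, which may be undefined at the end containing $\infty$ (Section~\ref{sec:tools}). Let $U$ be periodic and not a rotation domain, and let $\hz\in\hU$ be the point corresponding to $\zeta$. We use the following terms.
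\begin{itemize}
\item An end is \emph{persistent} if it has no neighbourhood $N$ such that $F^n\to\hz$ uniformly on $U\cap N$.
\item A Jordan domain in $\hU$ is \emph{regular} if its boundary is an analytic curve in $U$ avoiding $\zeta$ and the critical values of all iterates of $f$.
\item An \emph{island} over a Jordan domain $D$ is a Jordan domain mapped properly onto $D$ by an iterate of $f_*$ which is defined near its closure.
\item As in \cite{bfjk}, an $F$-invariant subdomain of $U$ is \emph{absorbing} if every compact subset of $U$ is eventually mapped into it.
\end{itemize}

\begin{thmA}[\bf Islands in a Fatou component]
Let $U$ be a periodic Fatou component which is not a rotation domain. Then $U$ has a persistent end. If it has a simply connected absorbing domain, then all its ends are persistent.

Let $D_1,\dots,D_q\subset\hU$ be regular Jordan domains with disjoint closures, and let $\nu_1,\dots,\nu_q$ be positive integers with $\sum(1-1/\nu_i)>2$. Then every punctured neighbourhood of a persistent end contains, for some $i$, an island over $D_i$ of degree less than $\nu_i$.
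\end{thmA}

Ahlfors' classical theorem gives islands near any point of $J(f)$, but their boundaries may lie in other preimages of $U$. Theorem~A finds them in $U$ itself.

Suppose $U$ has at least three ends. Take discs $D_1,D_2,D_3$ around three of them, and $\nu_i=4$. Every island then contains an end, so no persistent end is isolated. Attracting and parabolic basins have simply connected absorbing domains. By K\"onig's theorem \cite{konig}, so do Baker domains of maps with finitely many poles. Hence we obtain:

\begin{corA}
A periodic Fatou component with a simply connected absorbing domain is homeomorphic to a disc, an annulus or the complement of a Cantor set in the sphere. The same conclusion holds for every periodic component which is not a Baker domain, and for all periodic components of a map with finitely many poles.
\end{corA}

All three types occur as attracting basins; see \cite{hwz} for the second and \cite{das} for the third. The two implications of the Main Theorem are proved separately.

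\begin{thmB}
The space of ends of a periodic Fatou component of a transcendental meromorphic map satisfies $(a)$--$(c)$.
\end{thmB}

\begin{thmC}
Every end space satisfying $(a)$--$(c)$ is the space of ends of a Baker domain of period one or two. Period one suffices unless there are two rare universal points.
\end{thmC}

The classification is topological. We do not determine the possible conformal types, nor all periods with which a given type occurs.

Section~\ref{sec:tools} collects the tools. Theorems~A and~B are proved in Sections~\ref{sec:A} and~\ref{sec:B}. In Section~\ref{sec:models} we construct Baker domains with prescribed ramification, and in Section~\ref{sec:C} we prove Theorem~C by cutting holes in them.

\section{Background and tools}\label{sec:tools}

We write $\D(z,r)$ for a Euclidean disc and $\HH$ for the upper half-plane. A \emph{Jordan neighbourhood} of an end of $U$ is a Jordan domain in $\hU$ which contains the end and has its boundary in $U$. Every end has arbitrarily small Jordan neighbourhoods. They can be taken regular, since only countably many points have to be avoided.

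\subsection{End spaces}

The following lemma is a back-and-forth argument of the kind introduced by Knaster and Reichbach \cite{kr}.

\begin{lem}[\bf Matching]\label{lem:match}
Let $M\subset X$ and $M'\subset X'$ be non-empty closed subsets of end spaces. Suppose that every point of $X\setminus M$ has a compact open neighbourhood with copies in $X'\setminus M'$ arbitrarily close to every point of $M'$, and that the same holds with the roles reversed. Then every homeomorphism $\theta:M\to M'$ extends to a homeomorphism $X\to X'$.
\end{lem}

\begin{proof}
We may assume that $X\setminus M$ and $X'\setminus M'$ are non-empty, and hence non-compact. Partition them into compact open sets $C_n$ and $C_n'$ whose diameters and distances to $M$, respectively $M'$, tend to $0$. Let $x_n\in M$ be a point nearest to $C_n$.

At step $n$, the sets already matched are compact and disjoint from $M$ and $M'$. Split the unmatched part of $C_n$ into finitely many compact open pieces lying in neighbourhoods given by the hypothesis. Match these pieces, one at a time, with unused copies in $X'\setminus M'$ within distance $1/n$ of $\theta(x_n)$. Then treat $C_n'$ in the same way.

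The resulting bijection is a homeomorphism off $M$. Any pair of points matched at step $n$ is within $o(1)$ of a pair $(x,\theta(x))$ with $x\in M$, so the bijection is also continuous at $M$.
\end{proof}

\begin{lem}[\bf Universal points]\label{lem:univ}
Suppose $E$ satisfies $(a)$ and $(c)$. Then the set $M$ of universal points is closed and consists of all points with a certain germ $t$. Either $t$ is common and $M$ is a Cantor set, or $M$ consists of one or two rare points with $\nu=\infty$.
\end{lem}

\begin{proof}
By definition, $M$ is closed and universality depends only on the germ. There are finitely many rare points, so a small punctured neighbourhood of $x\in M$ consists of common points. Lemma~\ref{lem:match}, with one-point closed sets, gives $[x]=[x']$ for $x,x'\in M$, and $k[x]=[x]$ for all $k$. If $[x]$ is common, then $M$ has no isolated points. Otherwise $\nu(x)=\infty$, and $(c)$ allows at most two such points.
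\end{proof}

\subsection{Induced maps on ends}

\begin{lem}[\bf Components of preimages \cite{bolsch}, see also \cite{herring}]\label{lem:bolsch}
Let $D\subset\clC$ be a domain and let $G$ be a component of $f^{-1}(D)$. Then either $f:G\to D$ is proper, or $f$ takes every value of $D$, with at most two exceptions, infinitely often in $G$.
\end{lem}

In the second case we say that $f|_G$ has \emph{infinite degree}. By induction, $f^n$ maps every component of $f^{-n}(D)$ onto a dense subset of $D$.

Let $U,U'$ be Fatou components with $f(U)\subset U'$, so that $U$ is a component of $f^{-1}(U')$. The space $\hU$ is obtained from $\clC$ by collapsing each end to a point. It is a sphere by Moore's theorem \cite{whyburn}. Let $\infty_U$ be the end containing $\infty$. We call this end \emph{singular} if $f|_U$ has infinite degree.

\begin{lem}[\bf Extension to the ends]\label{lem:ext}
The map $f|_U$ extends to a map $f_*$ into $\hU'$, which is defined on all of $\hU$ except at a singular end and takes ends to ends. Near each point, $f_*$ is topologically equivalent to $z\mapsto z^k$ for some $k\ge1$. At an end $e$ of local degree $k$ we have $[e]=k[f_*(e)]$.
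\end{lem}

\begin{proof}
If $e\ne\infty_U$, then $\bd e$ is a connected compact subset of $\C$. So $f(\bd e)$ is a connected subset of $\bd U'$ and lies in one end, which we call $f_*(e)$. This extension is continuous because $f$ is continuous at the points of $\bd e$. A proper map extends continuously to all ends, including $\infty_U$.

The fibres of $f_*$ are totally disconnected. To check that $f_*$ is open at an end $e$, take a small Jordan neighbourhood $N$ of $e$, and a Jordan neighbourhood $N'$ of $f_*(e)$ disjoint from $f(\bd N)$. The set $f(U\cap N)\cap N'$ is non-empty, open and closed in the connected set $U'\cap N'$. Taking closures gives $f_*(N)\supset N'$. The local form now follows from Sto\"ilow's theorem \cite{whyburn}. The last claim holds because a covering of a punctured neighbourhood in an end space is trivial.
\end{proof}

\subsection{Covering surfaces}

Suppose a Jordan domain $D'$ carries a weight $w\le1$. To a simply connected component of its preimage, mapped properly with degree $l$, we give the weight
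\begin{equation}\label{eq:weight}
1-l(1-w).
\end{equation}
This rule is compatible with composition.

\begin{lem}[\bf Riemann--Hurwitz inequalities]\label{lem:RH}
Let $\varphi$ be a branched covering with values in a sphere. Fix finitely many disjoint weighted Jordan domains in this sphere, of total weight $w\ge2$, with no critical values on their boundaries.
\begin{itemize}
\item[$(i)$] If $\varphi$ is defined on a sphere and has degree $d$, then the preimages of positive weight have total weight at least $2+d(w-2)$.
\item[$(ii)$] Let $\varphi$ be defined near the closure of a Jordan domain $\Delta$. Suppose it maps $\bd\Delta$ as a covering of degree $d$ onto the boundary of a Jordan domain $D$, and maps nearby points of $\Delta$ into $D$. Suppose that each weighted domain is contained in $D$ or disjoint from it, and that those in $D$ have total weight $w_D$. Then the preimages in $\Delta$ of positive weight have total weight at least $1+d(w_D-1)$.
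\end{itemize}
\end{lem}

\begin{proof}
Consider a component of the preimage of a domain of weight $w'$, with degree $l$ and $r$ critical points counted with multiplicity. Its Euler characteristic is $\chi=l-r$. The number $lw'-r=\chi-l(1-w')$ is its weight if it is simply connected, and is at most $0$ otherwise. Summing these numbers gives $(i)$, as there are $2d-2$ critical points.

In $(ii)$, the points outside $\overline D$ have some number $m\ge0$ of preimages in $\Delta$, and the points of $D$ have $m+d$. Complete $\varphi$ to a map of spheres by gluing in a copy of $z\mapsto z^d$. This shows that $\Delta$ contains $2m+d-1$ critical points. So the sum is at least $mw+dw_D-(2m+d-1)\ge1+d(w_D-1)$.
\end{proof}

\begin{thm}[\bf Ahlfors {\cite{ahlfors}, \cite[Chapter 5]{hayman}}]\label{thm:ahlfors}
Let $P\subset\clC$ be a domain bounded by $q\ge3$ disjoint analytic Jordan curves. There is a constant $h$ with the following property. Consider a finite planar covering surface of $\overline P$, of connectivity $\rho+2$. Let $S$ be its area divided by that of $P$, and let $\ell$ be the length of its relative boundary, in the spherical metric. Then
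\[
\max(\rho,0)\ge(q-2)S-h\ell,
\]
and the mean covering number of each boundary curve of $P$ is at most $S+h\ell$.
\end{thm}

The last assertion also follows from Stokes' theorem. Apply it to a primitive of the normalized area form which restricts to normalized length on the given curve and to zero on the others.

\subsection{Linearization, approximation and surgery}

The next three results are needed only for Theorem~C.

\begin{thm}[\bf Cowen \cite{cowen}]\label{thm:cowen}
Let $G:\HH\to\HH$ be holomorphic and without fixed points. Then there are a domain $\Omega\in\{\C,\HH\}$, an automorphism $T$ of $\Omega$ without fixed points, and a holomorphic map $\varphi:\HH\to\Omega$ with $\varphi\circ G=T\circ\varphi$, which is injective on an absorbing domain.
\end{thm}

\begin{thm}[\bf Roth \cite{roth}]\label{thm:roth}
Let $g$ be meromorphic near a closed set $A\subset\C$, and let $\varepsilon>0$. Then there is a meromorphic function $f$ on $\C$ such that $f-g$ has no poles on $A$ and $|f-g|<\varepsilon$ on $A$.
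\end{thm}

(Poles of $g$ on $A$ are handled by first subtracting a Mittag-Leffler function.)

\begin{lem}[\bf Surgery principle \cite{shishikura,bf}]\label{lem:surgery}
Let $G:\C\to\clC$ be quasiregular, and holomorphic outside a closed set $X$ which orbits visit a uniformly bounded number of times. Then $\phi\circ G\circ\phi^{-1}$ is meromorphic for some quasiconformal map $\phi:\C\to\C$, which is conformal on every forward invariant open set disjoint from $X$.
\end{lem}

\section{Proof of Theorem A}\label{sec:A}

Let $U=U_0,\dots,U_{p-1}$ be the cycle of $U$, with indices taken modulo $p$. If no end were persistent, then by compactness $F^n\to\hz$ uniformly on $U$. This is impossible, since $F^n(U)$ is dense in $U$. The second assertion of the theorem is contained in the following lemma.

\begin{lem}[\bf Spreading of ends]\label{lem:spread}
Suppose $U$ has a simply connected absorbing domain, and let $N$ be a Jordan neighbourhood of an end. Then for all large $n$, the closure of $F^n(U\cap N)$ contains the complement of a compact subset of $U$. In particular, all ends are persistent.
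\end{lem}

\begin{proof}
For large $n$, the curve $F^n(\bd N)$ lies in a closed Jordan domain $K\subset U$. The boundary of $U$ has no isolated points, so its part enclosed by $\bd N$ is uncountable. It therefore contains a point at which $F^n$ is defined and continuous. The image of this point is in $J(f)$, so $F^n(z)\notin K$ for some $z\in U\cap N$. The component of $F^{-n}(U\setminus K)$ containing $z$ misses $\bd N$, and hence lies in $U\cap N$. Its image is dense in $U\setminus K$.

This proves persistence if there is an end other than $\hz$. Otherwise there is only one end, and we have seen that it is persistent.
\end{proof}

To find the islands, give $D_i$ the weight $1-1/\nu_i$. After adding a disc with $\nu=1$ if necessary, we may assume that $\hz\in D_1$. By \eqref{eq:weight}, an island of degree $l$ over $D_i$, in any of the spheres $\hU_j$, has weight $1-l/\nu_i<1$. Call it \emph{good} if its weight is positive. The weights of good islands are bounded away from $0$. A finite family of good islands with disjoint closures and total weight greater than $2$ will be called \emph{heavy}. The discs $D_i$ with $\nu_i>1$ form a heavy family in $\hU_0$.

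\begin{lem}[\bf Islands at a singular end]\label{lem:sing}
Suppose $\hU_{j+1}$ contains a heavy family and $f|_{U_j}$ has infinite degree. Then every punctured neighbourhood of $\infty_{U_j}$ contains the closure of a good island.
\end{lem}

\begin{proof}
Add finitely many Jordan domains of weight $0$ to the heavy family, so as to obtain domains $D'_1,\dots,D'_s$ with disjoint closures which cover all ends of $U_{j+1}$. Choose the new boundaries to be analytic curves in $U_{j+1}$ avoiding the critical values of $f$. Let $w_i$ be the weight of $D_i'$, and set
\[
P=U_{j+1}\setminus\bigcup\overline{D'_i},\qquad W=U_j\cap f^{-1}(P),\qquad W_r=W\cap\D(0,r).
\]
For all but countably many $r$, the components of $W_r$ are finitely many finite covering surfaces of $\overline P$. Let $S(r)$ and $\ell(r)$ be the sums of the corresponding quantities in Theorem~\ref{thm:ahlfors}.

The degree is infinite, so $S(r)\to\infty$. The Cauchy--Schwarz inequality gives $\ell(r)^2\le CrS'(r)$ almost everywhere. Since $\int^\infty S'/S^2\,dr$ converges and $\int^\infty dr/r$ does not,
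\begin{equation}\label{eq:LA}
\ell(r)=o(S(r))\quad\text{along a sequence of admissible radii }r\to\infty.
\end{equation}

A bounded complementary component of a component of $W_r$ will be called a \emph{hole}. A hole does not touch the circle $|z|=r$. So it is bounded by a Jordan curve in $U_j$ which covers some $\bd D_i'$, with some degree $d$, and nearby points of the hole are mapped into $D_i'$.

Suppose the lemma fails. Then there is $R$ such that the holes disjoint from $B=\overline{\D(0,R)}$ contain no good islands. For such a hole, Lemma~\ref{lem:RH}$(ii)$ gives $d(1-w_i)\ge1$. The degrees of the boundaries of all holes over $\bd D_i'$ add up to at most $S(r)+h\ell(r)$. Hence at most $\sum_i(1-w_i)(S(r)+h\ell(r))$ holes are disjoint from $B$.

The number of holes whose boundary meets $B$ is bounded independently of $r$. Each component of $W_r$ has $\rho+1$ holes, and at most one of them contains $B$. Summing the inequality of Theorem~\ref{thm:ahlfors} over the components, we get
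\[
(s-2)S(r)-h\ell(r)\le O(1)+\sum_{i=1}^s(1-w_i)\big(S(r)+h\ell(r)\big).
\]
As $\sum w_i>2$, this contradicts \eqref{eq:LA}.
\end{proof}

\begin{proof}[End of the proof of Theorem~{\rm A}]
Go backwards around the cycle, using Lemma~\ref{lem:RH}$(i)$ at the proper steps and Lemma~\ref{lem:sing} at the others. This shows that each $\hU_j$ contains a heavy family. Hence the conclusion of Lemma~\ref{lem:sing} holds at every singular end.

Let $N$ be a Jordan neighbourhood of a persistent end $x$. It is enough to find two disjoint good islands in an arbitrarily small neighbourhood of $\overline N$, since one of them omits $x$.

Suppose first that some point $y\in\overline N$ is mapped to a singular end by an iterate of $f_*$. Small good islands near this end do not surround it. By the local form in Lemma~\ref{lem:ext}, they lift homeomorphically to infinitely many disjoint good islands near $y$.

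Otherwise all iterates of $f_*$ are defined near $\overline N$. As $x$ is persistent, there is a closed Jordan domain $K\subset D_1$, with $\hz$ in its interior, such that $F_*^n(N)\not\subset K$ for infinitely many $n$. Take such an $n$ with $F^n(\bd N)\subset K$. Since $F_*^n$ is open, $F_*^n(N)\supset\hU\setminus K$.

Thus the preimage of $D=\hU\setminus\overline{D_1}$ has a component compactly contained in $N$. Its outer boundary bounds a Jordan domain $\Delta\subset N$ to which Lemma~\ref{lem:RH}$(ii)$ applies. Here $w_D=\sum_{i\ge2}(1-1/\nu_i)>1$, so $\Delta$ contains disjoint good islands of total weight greater than $1$. There must be at least two of them.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

A space with one or two points satisfies $(a)$--$(c)$, so we may assume that $U$ is not a rotation domain. Put $E=E(U)$.

\subsection*{Step 1. Condition $(c)$}
If $(c)$ fails, there are distinct rare ends $e_1,\dots,e_q$ and integers $\nu_i\le\nu(e_i)$ with $\sum(1-1/\nu_i)>2$. Choose regular Jordan neighbourhoods $D_i$ of the $e_i$ with disjoint closures. An island over $D_i$ of degree less than $\nu_i$ contains a preimage of $e_i$, whose germ is $k[e_i]$ for some $k<\nu_i$. By Theorem~A there are infinitely many such ends. So one of these finitely many germs is common, contrary to the definition of $\nu(e_i)$.

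\subsection*{Step 2. Persistent ends are universal}
Let $e$ be common. Take five ends with germ $[e]$, and regular Jordan neighbourhoods $D_1,\dots,D_5$ of them with disjoint closures. Some compact open neighbourhood $A$ of $e$ has a copy in each $D_i$. Apply Theorem~A with all $\nu_i=2$. Every punctured neighbourhood of a persistent end contains an island of degree one, and hence a copy of $A$. In particular, $(a)$ holds.

\subsection*{Step 3. Reduction of $(b)$}
Let $e$ be a rare end whose germ is not a multiple of a common germ. We must show that $e$ is universal. By Step~2 we may assume that $e$ is not persistent, so $F^n\to\hz$ uniformly on $U\cap N$ for some neighbourhood $N$ of $e$.

By Lemma~\ref{lem:bolsch}, every neighbourhood of a singular end has dense image in the next Fatou component. Therefore no point of $N$ is ever mapped to a singular end, and all iterates of $f_*$ are defined on $N$. The germ $[e]$ is a multiple of $[F_*^n(e)]$, so all the ends $F_*^n(e)$ are rare. They converge to $\hz$, and there are finitely many rare ends. Hence $F_*^n(e)=\hz$ for large $n$.

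Thus $\hz$ is a rare end fixed by $F_*$. Since $F_*$ is open, $\hz$ has a Jordan neighbourhood, again denoted by $N$, such that all iterates of $f_*$ are defined near $\overline N$ and
\begin{equation}\label{eq:attr}
F_*^n\to\hz\quad\text{uniformly on }\overline N.
\end{equation}
Put $\gamma=\bd N$. By Lemma~\ref{lem:spread}, $U$ is a Baker domain.

\subsection*{Step 4. The map $F:U\to U$ is proper}
Choose $j$ with $f^{pn+j}\to\infty$ on $U$, and let $y=f_*^j(\hz)$. The open sets $f_*^{pn+j}(N)$ contain $y$ and shrink to it. Their boundaries lie in the curves $\gamma_n=f^{pn+j}(\gamma)\subset U_j$, which tend to $\infty$. So $y=\infty_{U_j}$, and $\gamma_n$ separates any given compact subset of $\C$ from $\infty$ when $n$ is large.

It follows that all other components of the cycle are bounded, so $f$ is proper on them. It is also proper on $U_j$, because $f_*$ is defined at $y$. Hence $F_*$ is a branched covering of the sphere $\hU$, of finite degree.

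\subsection*{Step 5. The local degree of $F_*$ at $\hz$ is one}
Call this degree $k$. As $\hz$ is not persistent, $U$ has another end. After a M\"obius change of coordinate, $\zeta=\infty$ and $0$ lies in another end. For large $n$, this end has no preimage in $N$ under $F_*^n$, while $\hz$ has at least $k^n$, counted with multiplicity. So the winding number of $F^n(\gamma)$ about $0$ is at least $k^n$ in absolute value.

Since $\zeta$ is not isolated in $\bd U$, there are finite points $w_m\in\bd U$ with $w_m\to\infty$. Let $\beta\subset U$ be a path from a point $z_0$ to $F(z_0)$. The union of the paths $F^n(\beta)$ is connected and unbounded. So for large $m$ we can find $z_m\in\beta$ and $n_m\to\infty$ with $|F^{n_m}(z_m)|=|w_m|$.

The functions $F^{n_m}/w_m$ omit $0$, $1$ and $\infty$ on $U$. By the theorems of Montel and Hurwitz, a subsequence converges locally uniformly to a holomorphic function without zeros. Along this subsequence the winding numbers are bounded. Therefore $k=1$.

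\subsection*{Step 6. Conclusion}
By \eqref{eq:attr} and Step~5, there are a compact open neighbourhood $A\subset E$ of $\hz$ and $r\ge1$ such that $F_*^r$ maps $A$ injectively into itself. Then $A\setminus\{\hz\}$ is the disjoint union of the mutually homeomorphic compact open sets $F_*^{rn}(A\setminus F_*^r(A))$, $n\ge0$. Consequently $l[\hz]=[\hz]$ for every $l$, and all iterated preimages of $\hz$ have the germ $[\hz]$.

Since $\hz$ is rare, these preimages form a finite set. This set is completely invariant and $F_*$ is surjective, so $F_*$ permutes it. Hence $\hz$ is its own only preimage. It follows that $e=\hz$ and, by Step~5, that $F_*$ is a homeomorphism.

Choose $r$ with $F_*^r(\overline N)\subset N$. The closed discs $F_*^{-rn}(\hU\setminus N)$ are nested. Their intersection is connected and disjoint from $U$, so it is a single end $y'$. Thus $F_*^n\to\hz$ locally uniformly on $\hU\setminus\{y'\}$. Every common germ occurs at a point with a compact open neighbourhood $A'\subset E\setminus\{y',\hz\}$, and the copies $F_*^n(A')$ converge to $\hz$ without containing it. So $e=\hz$ is universal, and Theorem~B is proved. \qed

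\section{Baker domains with prescribed ramification}\label{sec:models}

To prove Theorem~C we will remove a completely invariant closed set from a Baker domain. The topology of this set can be read off from a fundamental domain, provided the singular values are under control. We construct such Baker domains here.

\begin{defn*}[\bf Model]
A \emph{model} consists of a transcendental meromorphic map $g$, a $p$-periodic Baker domain $V$ on which the iterates of $F=g^p$ tend to $\infty$, and a holomorphic map $\sigma:V\to\Omega$ with $\sigma\circ F=T\circ\sigma$. Here either $\Omega=\C$ and $T(\omega)=\omega+L$ with $L>0$, or $\Omega=\HH$ and $T(\omega)=\lambda\omega$ with $\lambda>1$. Writing $\bar\sigma:V\to\Omega/T$ for the induced map, we require:
\begin{itemize}
\item[(M1)] $\sigma$ is injective on a simply connected absorbing domain $P$, and $\sigma(P)$ is absorbing for $T$,
\item[(M2)] the set $S\subset\Omega/T$ of images under $\bar\sigma$ of the singular values of $F:V\to V$ is closed and discrete.
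\end{itemize}
\end{defn*}

\begin{prop}[\bf Ramified models]\label{prop:ram}
Let $m\ge0$, and for $1\le i\le m$ let $k_i\ge2$ be an integer and $\nu_i\in\{2,3,\dots,\infty\}$. Suppose that $\delta=\sum(1-1/\nu_i)\le2$. Then there are a model with $p=1$ and points $u_1,\dots,u_m\in V$ such that:
\begin{itemize}
\item[$(i)$] the points $s_i=\bar\sigma(u_i)$ are distinct,
\item[$(ii)$] the local degree of $\sigma$ is $k_i$ at $u_i$, and is $1$ or $k_i\nu_i$ at every other point of $\bar\sigma^{-1}(s_i)$,
\item[$(iii)$] if $\delta\le1$, then $V$ is simply connected.
\end{itemize}
\end{prop}

\begin{proof}
We start from a map $L+\Psi\circ h$ which is close to a translation on a half-plane. The function $\Psi$ supplies totally ramified values and $h$ supplies critical points. A surgery then makes each of these values a critical point.

\subsection*{Step 1. The function $\Psi$}
We need a meromorphic function $\Psi$ with finitely many singular values and with $\Psi(w)=e^w+O(1)$ as $\Re w\to+\infty$. It should have $m$ distinct finite \emph{marked values}, such that the $i$-th one is omitted or is taken only with local degree $\nu_i$.

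If $\delta\le1$, then $m\le1$ or $m=\nu_1=\nu_2=2$. We take the entire function $e^w$ or $e^w+e^{-w}$, respectively. If $\delta>1$, we take $\Psi(w)=\Phi(e^{-w})$, with $\Phi$ chosen as follows. For $m=2$, let $\Phi(z)=1/(e^z-1)$, which omits $0$ and $-1$. For $m\ge3$, consider the sphere with $m$ finite cone points of orders $\nu_i$, where order $\infty$ means a puncture. Since $\delta\le2$, this orbifold has a universal covering $\Phi$ defined on $\clC$ or $\C$ \cite[Appendix E]{milnor}. We normalize it by $\Phi(z)=1/z+O(1)$ at $0$.

\subsection*{Step 2. The function $h$}
Choose distinct $\beta_1,\dots,\beta_m\ne1$ on the unit circle, and write
\[
\Pi(z)=(1-e^{-z})\prod_{i=1}^m(1-\beta_ie^{-z})^{k_i-1}=1+\sum_{n=1}^N\pi_ne^{-nz},\qquad\pi_N\ne0.
\]
The entire function $\Pi(z)/z$ has a primitive $h$ with
\begin{equation}\label{eq:h}
h(z)=\log z-\frac1z\sum_{n=1}^N\frac{\pi_n}n e^{-nz}\big(1+O(1/z)\big)\qquad(z\to\infty,\ |\arg z|\le\pi),
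\end{equation}
by the usual expansion of the exponential integral. Its critical points lie on the imaginary axis, and it has local degree $k_i$ at the zeros of $1-\beta_ie^{-z}$.

The function $h$ has no finite asymptotic value. Indeed, on a curve tending to $\infty$ on which $h$ is bounded, \eqref{eq:h} forces $\Re z\to-\infty$ and $\pi_Ne^{-Nz}/N\sim z\log z$. Comparing moduli gives $|\Im z|\to\infty$. Then the argument of the left side is unbounded along the curve, while that of the right side is bounded.

On $R=\{\Re z\ge-1\}$ we have $e^{h(z)}=z+O(1)$, and $\Re h$ is bounded below. Replace $\Psi(w)$ by $\varepsilon\Psi(w-\log\varepsilon)$ for a small $\varepsilon>0$. Then $\Psi(w)-e^w$ is bounded and $\Psi'\ne0$ on a half-plane containing $h(R)$.

Put $G_0=L+\Psi\circ h$, and let $u_i$ be the marked values of $L+\Psi$. There is $C>2\pi$, independent of $L$, such that
\begin{equation}\label{eq:transl}
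|G_0(z)-z-L|<C\quad\text{on }R,
\end{equation}
and the finite singular values of $L+\Psi$ lie in $\D(L,C)$. The other finite singular values of $G_0$ are the images of the critical points of $h$. So all finite singular values satisfy $|\Re z-L|<C$, and only finitely many lie in any bounded set.

The function $\Psi$ has no critical points on $h(R)$, so $u_i\notin G_0(R)$. Since $h$ has no critical points outside $R$, every preimage of $u_i$ has local degree exactly $\nu_i$.

\subsection*{Step 3. Surgery}
Fix $L$ much larger than $C$. We make three changes to $G_0$.

First, replace it on $R$ by $z+L+\chi(\Re z)(G_0(z)-z-L)$. Here $\chi$ is a smooth cut-off function, equal to $1$ up to $L/4$ and to $0$ from $L/2$ on, with $\chi'=O(1/L)$. By Cauchy's estimate, both the old and the new map are $C^1$-close to a translation on $\{\Re z\ge L/8\}$. So this change amounts to precomposition with a quasiconformal homeomorphism. It does not affect the singular values or the local degrees over them.

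Second, let $c_i$ be a zero of $1-\beta_ie^{-z}$ with $|\Im c_i-L|\le2\pi$. A small Jordan domain around $c_i$ is mapped properly onto a round disc. On this domain, postcompose with a quasiconformal self-map of the disc which is the identity near its boundary. This moves the critical value slightly, to a point $v_i$. We choose the numbers $\Im v_i$ distinct from each other and from the imaginary parts of all previous finite singular values, and we keep \eqref{eq:transl}.

Third, the convex domain
\[
Q=\{-1<\Re z<L+2C,\ |\Re z+\Im z-L|<4C\}
\]
contains all the points $u_i$ and $c_i$, and finitely many singular values. Precompose with a diffeomorphism, compactly supported in $Q$, which sends each $u_i$ to $c_i$ and fixes the other singular values.

Call the resulting quasiregular map $G$. It equals $z+L$ on $\{\Re z\ge L/2\}\setminus Q$ and maps $R$ into $\{\Re z\ge L-C-1\}$. On $G(Q)$ we have $\Re z+\Im z>2L-6C$, so no orbit returns to $Q$. Hence every point of $R$ reaches $P_0=\{\Re z>2L\}$ within four steps. As $G$ is holomorphic outside $R\setminus P_0$, Lemma~\ref{lem:surgery} gives a transcendental meromorphic map $g=\phi\circ G\circ\phi^{-1}$, with $\phi$ conformal on $P_0$.

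The domain $P=\phi(P_0)$ lies in an invariant Baker domain $V\supset\phi(R)$. If $\delta\le1$, then $g$ is entire, so $V$ is simply connected \cite{baker}.

\subsection*{Step 4. Verification}
We first check that $P$ is absorbing. Lift $g|_V$ to the universal covering so that a lift of $P$ is invariant, and apply Theorem~\ref{thm:cowen}. Two points have the same image in the quotient surface $\Omega/T$ of that theorem exactly when they belong to the same grand orbit. So the lift of $P$ gives an injective holomorphic map from $\C/L\Z$ into this surface, which is an annulus, a punctured disc or a punctured plane. Only the last case is possible, and the map is onto. Thus every orbit in $V$ enters $P$.

Now extend $\sigma=\phi^{-1}|_P$ to $V$ by the equation $\sigma\circ g=\sigma+L$. This gives (M1). In the coordinate of $G$, every finite singular value $v$ other than the $u_i$ has the orbit $v+nL$, while $G(u_i)=v_i$. This gives (M2), and $(i)$ for the points $\phi(u_i)$.

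The only singular values in the grand orbit of $u_i$ are $u_i$ and $v_i$. The only critical point over $v_i$ is $u_i$, with local degree $k_i$. The points over $u_i$, if there are any, have local degree $\nu_i$. The local degree of $\sigma$ at a point is the product of the local degrees of $g$ along its orbit, so $(ii)$ follows.
\end{proof}

Doubly connected Baker domains were first constructed in \cite{hwz}. We need one which satisfies (M2), so we give a construction. Like the wandering domain of Ferreira \cite{ferreira}, it alternates an exponential covering of an annulus with a map of degree two from the annulus to a simply connected domain.

\begin{prop}[\bf A doubly connected model]\label{prop:double}
There is a model with $p=2$ in which $V$ is doubly connected.
\end{prop}

\begin{proof}
Let $\Sigma=\{|\Im z|<3/4\}$ and $g_1(z)=2i+\cot\frac12(z-3i/4)$. Then
\begin{equation}\label{eq:cot}
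\frac{g_1(z)-3i}{g_1(z)-i}=e^{-i(z-3i/4)},
\end{equation}
so $g_1$ maps $\Sigma$ onto $\{\Im z>2\}\setminus\Delta$ for a closed round disc $\Delta$. Choose slightly larger concentric closed discs $\Delta\subsetneq\Delta'\subsetneq\Delta''$ and $\eta\in(0,1)$ with $\Delta''\subset\{\Im z>2+2\eta\}$. Put
\[
Y=\{\Im z>2+2\eta\}\setminus\Delta'',\qquad Z=\{|\Im z-2|\le\eta\}\cup\Delta'.
\]

There is a proper holomorphic map $b:Y\to\HH$ of degree two with $b(\infty)=\infty$ \cite{ahlfors2}. It extends by reflection across the boundary, where it has no critical points. In particular, $b(z)=\kappa z+O(1)$ near $\infty$, with $\kappa>0$. For $v\in\overline\HH$ set
\[
\psi(v)=\frac u{1-u^2}+\frac u4,\qquad\text{where } u=i\,\frac{v-i}{v+i}.
\]
If $|u|=1$ and $s=|\Im u|$, then
\begin{equation}\label{eq:out}
|\Im\psi|-\frac34=\frac{(1-s)(2-s)}{4s}\ge\frac{1-s}4 .
\end{equation}
Moreover, $\psi(v)=3i/4+1/(2v)+O(v^{-2})$ and $g_1(\psi(v))=4v+O(1)$ as $v\to\infty$.

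Let $Q\subset Y$ be the union of a high half-plane $\{\Im z\ge y_0\}$, a circle around $\Delta''$ and a segment joining them. On $Q$ the ratio $\Im b(z)/\Im z$ has a positive lower bound. So for large $t$, the map $g_0=\psi(tb)$ has the following properties on $Q$. Its values lie in $\Sigma$, at distance at least $c|z|^{-2}$ from $\bd\Sigma$ for some $c>0$, and
\[
\Im g_1(g_0(z))\ge2\Im z+y_0+1,\qquad g_1(g_0(z))=\lambda z+O(1),\qquad\lambda=4t\kappa>1.
\]

The zeros and poles of $b$ on the boundary of $Y$ are $\infty$ and three finite points $q_1,q_2,q_3$. Put $W(z)=(z+i)^{-12}\prod_k(z-q_k)^3$. By \eqref{eq:out}, the distance from $g_0(z)$ to $\Sigma$ is at least a constant multiple of $|W(z)|$ on $\bd Y$.

Let $g^0$ be equal to $g_0$ near $\overline Y$, to $g_1$ near $\{|\Im z|\le4/5\}$, and to the centre of $\Delta$ near $Z$. On these three disjoint closed sets $W$ is bounded, and $W(z)=O(z^{-3})$. Theorem~\ref{thm:roth}, applied to $g^0/W$, gives a transcendental meromorphic map $g$ with $|g-g^0|\le\varepsilon|W|$ on them. For small $\varepsilon$ we have:
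\begin{itemize}
\item $g(Q)\subset\Sigma$, and $F=g^2$ satisfies $\Im F(z)\ge2\Im z+y_0$ and $F(z)=\lambda z+O(1)$ on $Q$ (here we use $g_1'=O(|z|^2)$ near $g_0(z)$),
\item $Z$ lies in the basin of an attracting fixed point,
\item $g(\bd\Sigma)\subset Z\cup\{\infty\}$ and $g(\bd Y)\cap\Sigma=\emptyset$,
\item $g$ has no poles in $Y\cup\Sigma$, and $g(\Sigma)$ omits the centre of $\Delta$.
\end{itemize}
Thus $Q$ and $g(Q)$ lie in Baker domains $V$ and $V_1$. The domain $V_1$ misses $\bd\Sigma$, so $V_1\subset\Sigma$. Then $V$ misses $\bd Y$, so $V\subset Y$. The period is therefore two.

Let $D\subset Y$ be a Jordan domain with $\bd D\subset V$. We claim that the sets $g^n(\overline D)$ lie alternately in $Y$ and $\Sigma$. Indeed, at each step of an induction, $g^n(D)$ is bounded and has its boundary in $V$ or $V_1$. So it cannot meet an unbounded complementary component of $Y$ or $\Sigma$, respectively. Nor can it meet $\Delta''$, whose centre it omits. By Montel's theorem, $D\subset V$. Hence every end of $V$ meets $\clC\setminus Y$. As $Q$ surrounds $\Delta'$, the domain $V$ is doubly connected. In the same way, $V_1$ is simply connected.

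The map $g:V\to V_1$ is proper, because $g(z)\to3i/4\notin V_1$ as $z\to\infty$ in $Y$. It therefore has finitely many critical values. By \eqref{eq:cot}, on $\{|\Im z|\le4/5\}$ we have $(g-3i)/(g-i)=\exp(-i(z-3i/4+O(\varepsilon)))$. So $g$ has no critical points in $\Sigma$, and no limit along any curve tending to $\infty$ in $\Sigma$. Hence $g:V_1\to V$ is a covering, and $F:V\to V$ has finitely many singular values.

Finally, the maps $\lambda^{-n}F^n:V\to\HH$ converge on $\{\Im z>y_0\}$ to a function of the form $z+O(1)$. By Vitali's theorem they converge on $V$ to a map $\sigma:V\to\HH$ with $\sigma\circ F=\lambda\sigma$. In particular, $\Im F^n\to\infty$ locally uniformly on $V$. So (M1) holds with $P$ a sufficiently high half-plane.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We first show that holes can be cut in a model without changing the map outside them. We force their boundaries into the Julia set by placing poles far out along their orbits. The idea of prescribing a boundary by making preimages of suitably placed points accumulate on it is used for wandering domains in \cite{mrw}. Poles along an orbit in a Baker domain appear in \cite{bfjk2,konig}.

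\begin{prop}[\bf Cutting holes]\label{prop:holes}
Given a model, let $K_0\subset\Omega/T$ be the closure of an open set, and put $K=\bar\sigma^{-1}(K_0)$. If $U=V\setminus K$ is non-empty and connected, then $U$ is homeomorphic to a $p$-periodic Baker domain of a transcendental meromorphic map.
\end{prop}

\begin{proof}
We may assume $K_0\ne\emptyset$. Choose disjoint small closed discs in the interior of $K_0$ whose centres accumulate at every point of $\bd K_0$. Lift the $l$-th disc to a closed Jordan domain $B_l\subset P$, and its centre to a point $q_l$. Replacing the lifts by forward images, we may assume that $B_l\to\infty$. We may also assume that $\Re\sigma(q_l)\to+\infty$ if $\Omega=\C$, and that $|\sigma(q_l)|\to\infty$ if $\Omega=\HH$. The map $g$ is injective on $B_l$, and no $g$-orbit meets $\bigcup B_l$ twice.

Let $\theta(w)=w+\varepsilon\chi(|w|)/w$, where $\chi$ is a smooth cut-off function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For small $\varepsilon$, this map is quasiregular and has a pole at $0$. It maps the annulus $1/2\le|w|\le3/4$ into the unit disc. Conjugate $\theta$ by an affine map to obtain a map $\theta_l$ which has its pole at $g(q_l)$, with the unit disc corresponding to a disc inside $g(B_l)$. Put $G=\theta_l\circ g$ on $B_l$, and $G=g$ elsewhere.

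An orbit which passes through the non-holomorphic part of $G$ lands in some $g(B_l)$. It then follows $g$ and never meets $\bigcup B_l$ again. So by Lemma~\ref{lem:surgery}, $f=\phi\circ G\circ\phi^{-1}$ is meromorphic for some quasiconformal $\phi$, and it has infinitely many poles. Since $G=g$ along the orbits of points of $U$, the domain $\phi(U)$ lies in the Fatou set of $f$, and $f^{pn}\to\infty$ on it. It remains to show that $\phi(\bd U)\subset J(f)$.

Repelling cycles of $g$ stay away from the closed set $\bigcup B_l$, so they correspond to repelling cycles of $f$. Hence $\phi(\bd V)\subset J(f)$.

Now let $z\in V\cap\bd K$, and let $O\subset V$ be a compact neighbourhood of $z$. Then $\bar\sigma(O)$ is a neighbourhood of $\bar\sigma(z)\in\bd K_0$. So for infinitely many $l$ there are $z_l\in O$ and $n_l\in\Z$ with $T^{n_l}(\sigma(z_l))=\sigma(q_l)$. By the choice of the lifts, $n_l\to+\infty$. For large $l$ we have $F^{n_l}(O)\subset P$, and therefore $F^{n_l}(z_l)=q_l$. Up to that time the orbit of $z_l$ avoids $\bigcup B_l$, so $\phi(z_l)$ is a prepole of $f$. As $O$ was arbitrary, $\phi(z)\in J(f)$.
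\end{proof}

\begin{proof}[Proof of Theorem~{\rm C}]
Let $E$ satisfy $(a)$--$(c)$, and let $M$ and $t$ be as in Lemma~\ref{lem:univ}. Let $e_1,\dots,e_m$ be the rare points outside $M$, and put $\nu_i=\nu(e_i)$. By $(b)$, we have $[e_i]=k_i[b_i]$, where $b_i$ is common and $k_i\ge2$. The point $b_i$ is not isolated, since otherwise $[e_i]=[b_i]$.

\subsection*{Step 1. Choice of the model}
If $M$ has two points, then $m=0$ by $(c)$, and we use Proposition~\ref{prop:double}. Otherwise we use Proposition~\ref{prop:ram} with the numbers $k_i$ and $\nu_i$. If $M$ is one point, then $\delta\le1$ by $(c)$, so $V$ is simply connected. Thus whenever $M$ is finite, $E(V)$ has as many points as $M$.

\subsection*{Step 2. Choice of the holes}
Given an end space $A$, embed it in the real line. Blow up the points of a countable dense subset of $A$ into closed intervals of summable lengths, and replace each interval by the closed disc having it as a diameter. The resulting compact set $K(A)$ is the closure of its interior. Its components are points and discs, and its space of components is $A$. A given non-isolated point of $A$ can be left as a point.

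Cover the set of common points of $E$ by countably many compact open sets $A_n$ consisting of common points. Choose also a compact open neighbourhood $A'_i$ of each $b_i$, consisting of common points. The surface $\Omega/T$ is not compact and $S$ is closed and discrete. So we can place the sets $K(A_n)$ and $K(A_i')$ in the interiors of a locally finite family of disjoint closed discs in $\Omega/T$, in such a way that:
\begin{itemize}
\item the disc containing $K(A_n)$ misses $S$,
\item the component of $K(A_i')$ corresponding to $b_i$ is the point $s_i$, and the disc containing $K(A_i')$ contains no other point of $S$.
\end{itemize}
Let $K_0$ be the union of these sets, $K=\bar\sigma^{-1}(K_0)$ and $U=V\setminus K$.

\subsection*{Step 3. The ends of $U$}
If $D\subset\Omega/T$ is a disc which misses $S$, then every component of $\bar\sigma^{-1}(D)$ is mapped conformally onto $D$. Indeed, by (M1) a high iterate of $F$ takes a given point of the component into a conformal lift of $D$ inside $P$. This lift avoids the orbits of the singular values, so it pulls back univalently.

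Near a point of $\bar\sigma^{-1}(s_i)$, the map $\bar\sigma$ has the form $z\mapsto z^k$. It follows that the components of $K$ are points and closed Jordan domains. Each has a neighbourhood which is a Jordan domain compactly contained in $V$, with boundary in $U$. A compact set with non-separating components does not separate such a domain. Hence $U$ is connected, and by Proposition~\ref{prop:holes} it is homeomorphic to a Baker domain of period $p$.

The space $E'=E(U)$ is the disjoint union of the closed set $E(V)$ and the open set $\mathcal K$ of components of $K$. The end $e_i'=\{u_i\}$ has the germ $k_i[b_i]=[e_i]$. Any other end over $s_i$ has the germ $[b_i]$ or $k_i\nu_i[b_i]=\nu_i[e_i]$. Each remaining point of $\mathcal K$ has the germ of a point of some $A_n$ or $A_i'$. Therefore
\begin{equation}\label{eq:germs}
\text{every point of }\mathcal K\setminus\{e_1',\dots,e_m'\}\text{ has a germ which is common in }E.
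\end{equation}

The lifts of a fixed set $K(A_n)$ form a locally finite family in $V$. They have interior points, and some of them lie outside any given compact subset of $V$. By Lemma~\ref{lem:spread}, every neighbourhood of an end of $V$ meets one of them. By local finiteness,
\begin{equation}\label{eq:acc}
\mathcal K\text{ contains copies of each }A_n\text{ arbitrarily close to every point of }E(V).
\end{equation}

\subsection*{Step 4. Comparison with $E$}
Let $M'$ be the union of $E(V)$ and the set of points of $\mathcal K$ with germ $t$. Every germ in $\mathcal K$ occurs in $E$, and $M$ is closed, so $M'$ is closed. If $M$ is finite, then $t$ is rare, and \eqref{eq:germs} gives $M'=E(V)$. If $M$ is a Cantor set, then $t$ is common, and $M'$ has no isolated points by \eqref{eq:acc}. In either case $M'$ is homeomorphic to $M$.

Remove from $E$ and $E'$ small homeomorphic compact open neighbourhoods of $e_i$ and $e_i'$, disjoint from $M$ and $M'$ and from each other. Call the remaining spaces $X$ and $X'$.

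Every point of $X\setminus M$ is common. So it has a compact open neighbourhood $A$ which lies in some $A_n$, contains no point with germ $t$, and has copies arbitrarily close to every point of $M$. These copies lie in $X\setminus M$. The set $A$ also has copies in $X'\setminus M'$ arbitrarily close to every point of $M'$. At the points of $E(V)$ this follows from \eqref{eq:acc}, and the other points of $M'$ have the germ $t$. Conversely, by \eqref{eq:germs}, every point of $X'\setminus M'$ has a neighbourhood homeomorphic to such a set $A$.

Lemma~\ref{lem:match} shows that $X$ and $X'$ are homeomorphic, and hence so are $E$ and $E(U)$. This proves Theorem~C and completes the proof of the Main Theorem.
\end{proof}

\end{document}
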